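\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}

\title[Bosonic Quantum Fields without Hyperbolicity Conditions]{Linear Bosonic Quantum Fields for Causal Variational Principles without Hyperbolicity Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Corollary}[Def]{Corollary}
\newtheorem{Assumption}[Def]{Assumption}
\theoremstyle{definition}
\newtheorem{Example}[Def]{Example}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\T}{\mathscr{T}}
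\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\Jb}{\mathfrak{J}_{\mathrm{b}}}
\newcommand{\Jlin}{\mathfrak{J}^{\mathrm{lin}}}
\newcommand{\Jvary}{\mathfrak{J}^{\mathrm{vary}}}
\renewcommand{\u}{\mathfrak{u}}
\renewcommand{\v}{\mathfrak{v}}
\newcommand{\w}{\mathfrak{w}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{abstract}
It is shown, without any hyperbolicity assumption, that the linearized fields of a causal variational principle of compact range generate a bosonic field algebra which has the time slice property and carries pure quasi-free states. Microcausality is derived from a uniqueness property of surface layers. For translation invariant systems it is proved, up to an explicit distance, with no assumption on the dynamics. The existence of causal Green's operators is characterized by an a priori estimate. The hypotheses under which the time slice property was known are shown to admit only the trivial algebra if the coefficients are bounded in time strips. Minimizers with non-commutative field algebras are constructed.
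\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In the theory of {\em causal fermion systems}, spacetime is the support of a measure which minimizes a nonlocal action (see the textbook~\cite{intro}). {\em Causal variational principles} are the general mathematical form of this minimization problem. Dappiaggi and Finster~\cite{linhyp} developed an existence theory for their {\em linearized fields}, starting from {\em hyperbolicity conditions} for a surface layer integral. On this basis, Dappiaggi, Finster and Oppio~\cite{weyl} constructed an algebra of bosonic fields, proved versions of microcausality and of the time slice property, and obtained quasi-free states. Besides hyperbolicity, they assume shielding, uniformity and completeness conditions, an asymptotic partition of spacetime, a cutoff operator, and three conditions~(a)--(c) on the jets used for the variations. For the states they also need an inner product to be positive, the symplectic form to be bounded, and the operator representing it to be invertible. Finster and Kraus~\cite{kraus} later constructed Green's operators without shielding and without global foliations, but still from hyperbolicity conditions.

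Here we construct the quantum field theory without these assumptions, hyperbolicity included. The method is to dispense with Green's operators. We smear the fields with those jets for which a retarded and an advanced solution exist, allowing both to be non-unique. The commutator is nevertheless well-defined, and every spatially bounded linearized solution is represented by a field. We obtain the following results.
\begin{itemize}
\item The algebra has the {\em time slice property} in every surface layer, and every surface layer gives a {\em pure quasi-free state} (Theorem~\ref{thmmain}).
\item {\em Microcausality} holds for regions separated by surface layers with a qualitative uniqueness property. In contrast to~\cite{weyl}, the regions need not be enlarged (Theorem~\ref{thmmain}). For translation invariant systems, fields commute beyond an explicit spacelike distance, even without uniqueness (Theorem~\ref{thmhom}).
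\item {\em Causal Green's operators} exist if and only if an a priori estimate holds (Theorem~\ref{thmgreen}). If it holds in the time strips of a single foliation, commutators decay faster than any power of the spatial distance (Theorem~\ref{thmdecay}).
\item The earlier hypotheses are too strong. If the coefficients of the linearized field equations are bounded in time strips, then hyperbolicity and condition~(b) force the algebra of~\cite{weyl} to be~$\C$. In discrete spacetimes, hyperbolicity alone has this effect (Corollary~\ref{cornogo}). Our algebra, on the other hand, is non-commutative for a large class of systems (Theorem~\ref{thmnontrivial}) and for explicit minimizers (Section~\ref{secexamples}).
\end{itemize}
The examples also mark the limits of these statements. In general, no point can be removed from the surface layer, no state is invariant under all symmetries, and without uniqueness or translation invariance there is no finite propagation speed.

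A few words on the scope and on related work are in order. We keep the compact range and the global foliations of~\cite{weyl}. Our regularity assumption, which covers all~$C^2$-Lagrangians, is slightly stronger than the one made there (see Section~\ref{seclin}). We impose the field equations pointwise in freely chosen directions; weak equations tested with an arbitrary space of jets are not treated. The cutoff argument for the time slice property is classical (see~\cite{bd}) and is also used in~\cite{weyl}. Working with the field operator on spaces of past and future compact support follows B\"ar~\cite{baer} and Benini, Musante and Schenkel~\cite{bms}, where Green's operators or Green's homotopies are assumed. Green's operators for nonlocal perturbations of hyperbolic equations are studied in~\cite{lv, fewster}. In~\cite{fewster} they are obstructed by solutions which vanish in the distant past or future; these are the solutions which we divide out. Symplectic forms on time intervals of finite width appear for other nonlocal theories in~\cite{gmt}.

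Section~\ref{secprelim} fixes the setting. The classical theory is treated in Section~\ref{secclassical}, and the algebra and its states in Section~\ref{secalgebra}. Section~\ref{sechyp} analyzes the hyperbolicity conditions, and Section~\ref{secexamples} contains the examples.

\section{Preliminaries} \label{secprelim}
\subsection{Causal Variational Principles and Critical Measures}
We use the non-compact setting of~\cite[Section~2]{jet}. Let~$\F$ be a smooth manifold of finite dimension and~$\L : \F \times \F \to \R^+_0$ a symmetric, lower semi-continuous function, the {\em Lagrangian}. Let~$\rho$ be a locally finite regular Borel measure for which~$\int \L(\cdot,y)\, d\rho(y)$ is bounded. It is a {\em minimizer} of the action~$\iint \L\, d\rho\, d\rho$ if
\beq \label{minimizer}
2 \iint \L\: d\nu\, d\rho + \iint \L\: d\nu\, d\nu \geq 0
\eeq
for every regular Borel measure~$\tilde{\rho}$ such that~$\nu = \tilde{\rho} - \rho$ has finite total variation and~$\nu(\F)=0$. In this case there is~$\s>0$ such that the function
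\[ \ell(x) := \int_\F \L(x,y)\: d\rho(y) - \s \]
is non-negative and vanishes on {\em spacetime}~$M := \supp \rho$.

A {\em jet}~$\u=(a,u)$ consists of a function and a vector field along~$M$, and acts by~$\nabla_\u = a + D_u$. An index~$1$ or~$2$ indicates the argument of~$\L$ which is differentiated. Higher derivatives are taken in fixed charts and do not act on the jets. We choose a measurable family of subspaces~$\J_x \subset \R \oplus T_x\F$, $x \in M$, in which all jets take their values. In~\cite{weyl} these spaces are spanned by the test jets. A Riemannian metric on~$\F$ gives them scalar products~$\la .,. \ra_x$, whose norms we denote by~$|\,.\,|$. Throughout, $\rho$ is {\em critical}, meaning that~$\nabla_\u \ell(x)=0$ for all~$x \in M$ and~$\u \in \J_x$.

\subsection{The Linearized Field Operator} \label{seclin}
For~$\u=(a,u)$ and~$\v=(b,v)$, the linearized field operator is given by
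\[ \la \u, \Delta \v \ra_x = \int_M \nabla_{1,\u} \big( \nabla_{1,\v} + \nabla_{2,\v} \big) \L(x,y)\: d\rho(y) - \s\, a(x)\, b(x) \:. \]
Separating the terms which involve~$\v(x)$ from those which involve~$\v(y)$, we write
\beq \label{Delta}
(\Delta \v)(x) = H(x)\, \v(x) + \int_M K(x,y)\, \v(y)\: d\rho(y) \:,
\eeq
where~$H = \nabla^2 \ell$ and~$K = \nabla_1 \nabla_2 \L$.

\begin{Assumption} \label{assume}
The following conditions hold throughout the paper.
\begin{itemize}
\item[\rm (i)] {\bf Regularity:} The derivatives~$H$ and~$K$ exist and are measurable, with~$H(x)^*=H(x)$ and~$K(x,y)^*=K(y,x)$, and the function
\[ c(x) := \|H(x)\| + \int_M \|K(x,y)\|\: d\rho(y) \]
is locally bounded.
\item[\rm (ii)] {\bf Compact range:} There is a symmetric open set~$\mathcal{R} \subset M \times M$, containing the diagonal, outside which~$\L$ and its derivatives vanish, such that
\[ N(B) := \{ x \in M \:|\: (x,y) \in \mathcal{R} \text{ for some } y \in B \} \]
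is relatively compact whenever~$B$ is.
\end{itemize}
\end{Assumption} \noindent
Condition~(i) holds for every~$C^2$-Lagrangian of compact range. It differs from surface layer regularity in~\cite{weyl} in that the two terms in~\eqref{Delta} must exist separately. Note that~$N(B)$ is always open.

We write~$\la .,. \ra$ for the scalar product of~$L^2(M, d\rho)$ and~$\|.\|_B$ for the~$L^2$-norm over~$B$. A jet is {\em supported in}~$B$ if it vanishes almost everywhere outside~$B$, and~$L^2(B)$ denotes the square integrable jets supported in~$B$. The Schwarz inequality and the symmetry of~$K$ give
\beq \label{schur}
\iint_{B \times B} \|K(x,y)\|\: |\u(x)|\: |\v(y)|\: d\rho(x)\, d\rho(y) \leq \big( \sup\nolimits_B c \big)\: \|\u\|_B\, \|\v\|_B \:.
\eeq

\subsection{Global Foliations and Cutoff Functions}
\begin{Def} \label{deffol}
A {\bf global foliation} is a smooth function~$\eta : \R \times M \to [0,1]$ with~$\theta_t := \partial_t \eta_t \geq 0$ such that every compact set lies in one of the {\bf time strips}
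\[ L_s^t := \{ \eta_s = 0 \} \cap \{ \eta_t = 1 \} \:. \]
We call~$P_t := \{ \eta_t > 0 \}$ the {\bf past} and~$F_t := \{ \eta_t < 1 \}$ the {\bf future} of time~$t$.
\end{Def} \noindent
In the language of~\cite{weyl}, compact sets are to be properly contained in time strips. This is used there in the construction of the Green's operators. We say that~$\L$ has {\em finite time range} if for every~$t$ there are~$s$ and~$t'$ with
\beq \label{timerange}
N(P_t) \subset \{ \eta_{t'} = 1 \} \qquad \text{and} \qquad N(F_t) \subset \{ \eta_s = 0 \} \:.
\eeq

We fix a non-empty family~$\Theta$ of global foliations. There are two natural ways to restrict the fields at spatial infinity, and we treat both at once.
\begin{itemize}
\item In the {\em compact setting}, a set is called {\em bounded} if it is relatively compact. The family~$\Theta$ is arbitrary. This leads to spatially compact solutions as in~\cite{weyl}.
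\item In the {\em strip setting}, $\Theta$ consists of one foliation, and a set is called {\em bounded} if it lies in a time strip. Here we require~\eqref{timerange} and that~$c$ be bounded in every time strip. This leads to solutions which are square integrable in time strips.
\end{itemize}
In both settings, the bounded sets are stable under finite unions and under~$N$, and~$c$ is bounded on each of them. Unless stated otherwise, all results hold in both settings.

\begin{Def}
A {\bf cutoff} is a measurable function~$\chi$ with~$\eta_s \leq \chi \leq \eta_t$ for some~$\eta \in \Theta$ and some~$s,t \in \R$. Its {\bf surface layer} is
\[ \Sigma_\chi := N(\{\chi>0\}) \cap N(\{\chi<1\}) \:. \]
\end{Def} \noindent
If~$\chi$ is the characteristic function of a set, then~$\Sigma_\chi$ consists of the points which interact across the boundary of this set.

\section{The Classical Dynamics without Hyperbolicity Conditions} \label{secclassical}
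\subsection{Retarded Jets, Advanced Jets and Sources}
\begin{Def}
A set~$X \subset M$ is {\bf retarded} if~$N^k(X) \cap P_t$ is bounded for all~$k \geq 0$, all~$t$ and all foliations in~$\Theta$. It is {\bf advanced} if the same holds with~$F_t$ in place of~$P_t$.

We let~$\J$ be the space of measurable jets which are square integrable on bounded sets. The jets in~$\J$ supported in a bounded, retarded or advanced set form the spaces~$\Jb$, $\J^\wedge$ and~$\J^\vee$, respectively. The {\bf spatially bounded solutions} are
\[ \Jlin := \{ \v \in \J^\wedge + \J^\vee \:|\: \Delta \v = 0 \} \:. \]
\end{Def} \noindent
Passing from~$X$ to~$N(X)$, we may take all these sets to be measurable. In the strip setting, the retarded sets are the subsets of the~$F_t$, the advanced sets are the subsets of the~$P_t$, and~$\Jlin$ consists of all solutions in~$\J$.

\begin{Lemma} \label{lemmagreen}
The operator~$\Delta$ maps each of the spaces~$\J$, $\Jb$, $\J^\wedge$ and~$\J^\vee$ to itself. Moreover:
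\begin{itemize}
\item[\rm (i)] $\J^\wedge \cap \J^\vee = \Jb$.
\item[\rm (ii)] For every cutoff~$\chi$, a retarded set has bounded intersection with~$N(\{\chi>0\})$, and an advanced set has bounded intersection with~$N(\{\chi<1\})$.
\item[\rm (iii)] $\la \Delta \u, \v \ra = \la \u, \Delta \v \ra$ for~$(\u,\v)$ in~$\J^\wedge \times \J^\vee$ or in~$\Jb \times \J$.
\end{itemize}
\end{Lemma}
\begin{proof}
By~\eqref{schur}, $\|\Delta \v\|_B \leq C\, \|\v\|_{N(B)}$ for bounded~$B$. If~$\v$ is supported in~$X$, then~$\Delta \v$ is supported in~$N(X)$. This gives the first claim. Since~$P_t \cup F_t = M$, a retarded and an advanced set have bounded intersection, proving~(i). Part~(ii) follows from the inclusion~$X \cap N(P_t) \subset N(N(X) \cap P_t)$ and its analog for~$F_t$. In~(iii), let~$\u$ and~$\v$ be supported in~$X$ and~$Y$. Both variables in the double integrals can then be restricted to the bounded set~$N(X) \cap N(Y)$. By~\eqref{schur}, Fubini's theorem applies.
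\end{proof}

\begin{Def}
The {\bf sources} and the {\bf classical fields} are the elements of
\[ \W := \Delta \J^\wedge \cap \Delta \J^\vee \subset \Jb \qquad \text{and} \qquad \E := \W / \Delta \Jb \:, \]
respectively. For~$\w \in \W$, any jets~$\v^\wedge \in \J^\wedge$ and~$\v^\vee \in \J^\vee$ with~$\Delta \v^\wedge = -\w = \Delta \v^\vee$ are called a {\bf retarded} and an {\bf advanced solution}. The jet~$\v^\wedge - \v^\vee \in \Jlin$ is called an {\bf associated solution}.
\end{Def}

\begin{Lemma} \label{lemmaG}
Let~$\w_1, \w_2$ be sources, with retarded and advanced solutions~$\v_i^\wedge$ and~$\v_i^\vee$. Then
\beq \label{Gdef}
G(\w_1, \w_2) := \la \w_1, \v_2^\wedge - \v_2^\vee \ra = \la \w_1, \v_2^\wedge \ra - \la \w_2, \v_1^\wedge \ra
\eeq
does not depend on the choice of these solutions and defines an antisymmetric bilinear form on~$\E$.
\end{Lemma}
\begin{proof}
By Lemma~\ref{lemmagreen}~(iii),
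\beq \label{adjoint}
\la \w_1, \v_2^\wedge \ra = -\la \Delta \v_1^\vee, \v_2^\wedge \ra = \la \v_1^\vee, \w_2 \ra \:.
\eeq
The left side does not involve~$\v_1^\vee$, and the right side does not involve~$\v_2^\wedge$. So neither side depends on the choices. Exchanging the indices gives the second formula in~\eqref{Gdef}, which is antisymmetric. If~$\w_2 = \Delta \u$ with~$\u \in \Jb$, we may take~$\v_2^\wedge = \v_2^\vee = -\u$, so that~$G(\w_1, \w_2)=0$.
\end{proof}

\subsection{The Symplectic Form and the Time Slice Property}
For a cutoff~$\chi$ and~$\u, \v \in \Jlin$ we set
\beq \label{sigma}
\sigma^\chi(\u,\v) := \iint_{M \times M} \big( \chi(x) - \chi(y) \big)\, \la \u(x), K(x,y)\, \v(y) \ra_x\: d\rho(x)\, d\rho(y) \:.
\eeq
For~$\chi = \eta_t$, this is the symplectic form~$\sigma^t$ of~\cite{weyl}. The integrand vanishes outside~$\Sigma_\chi \times \Sigma_\chi$. Hence the integral converges absolutely, by Lemma~\ref{lemmagreen}~(ii) and~\eqref{schur}.

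\begin{Thm} {\bf (classical time slice property)} \label{thmslice}
Let~$\chi$ be any cutoff.
\begin{itemize}
\item[\rm (i)] For every~$\v \in \Jlin$, the jet~$\Delta(\chi \v)$ is a source supported in~$\Sigma_\chi$, with associated solution~$\v$.
\item[\rm (ii)] If~$\w$ is a source with associated solution~$\v$, then~$\Delta(\chi \v) - \w \in \Delta \Jb$.
\item[\rm (iii)] The mapping~$\v \mapsto \Delta(\chi \v)$ induces an isomorphism
\[ \Jlin \big/ \big( (\Jlin \cap \J^\wedge) + (\Jlin \cap \J^\vee) \big) \;\simeq\; \E \]
which is independent of~$\chi$ and carries~$\sigma^\chi$ to~$G$.
\end{itemize}
\end{Thm}
\begin{proof}
Lemma~\ref{lemmagreen}~(ii) shows that~$\chi \J^\wedge$ and~$(1-\chi) \J^\vee$ lie in~$\Jb$. For~$\v \in \Jlin$ it follows that~$\chi \v \in \J^\vee$ and~$(1-\chi) \v \in \J^\wedge$. Therefore
\[ \Delta(\chi \v) = -\Delta \big( (1-\chi) \v \big) \]
is a source, with retarded solution~$(1-\chi) \v$ and advanced solution~$-\chi \v$. The two expressions show that it is supported in~$\Sigma_\chi$. This proves~(i). For~$\v = \v^\wedge - \v^\vee$ as in~(ii), we have
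\[ \Delta(\chi \v) - \w = \Delta \big( \chi \v^\wedge + (1-\chi) \v^\vee \big) \in \Delta \Jb \:. \]

By~(i) and~(ii), the mapping~$\Jlin \to \E$ is onto and independent of~$\chi$. It annihilates solutions in~$\J^\wedge$ and in~$\J^\vee$, because for these~$\chi \v$ or~$(1-\chi) \v$ lies in~$\Jb$. Conversely, if~$\Delta(\chi \v) = \Delta \u$ with~$\u \in \Jb$, then
\[ \v = \big( (1-\chi) \v + \u \big) + \big( \chi \v - \u \big) \]
is a sum of two such solutions. Finally, for~$\v_1, \v_2 \in \Jlin$,
\[ \sigma^\chi(\v_1, \v_2) = \la \v_1, \chi \Delta \v_2 - \Delta(\chi \v_2) \ra = -\la \Delta(\chi \v_2), \v_1 \ra = G \big( \Delta(\chi \v_1), \Delta(\chi \v_2) \big) \:, \]
where the last step uses~(i) and the antisymmetry of~$G$.
\end{proof}

\subsection{Causal Structure}
In~\cite{weyl}, regions count as strongly causally disconnected if, after an enlargement, they can be separated in both orders by surface layers of hyperbolic foliations. We replace hyperbolicity by a uniqueness property and omit the enlargement.
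\begin{Def} \label{defperp}
A cutoff~$\chi$ is {\bf determining} if, for all~$\u \in \Jb$,
\[ \chi\, \Delta \u = 0 \qquad \Longrightarrow \qquad \chi\, \u = 0 \:. \]
We write~$O_1 \perp O_2$ if there is a determining cutoff which vanishes on~$O_1$ and is positive on~$O_2$, and another one with the roles of~$O_1$ and~$O_2$ exchanged.
\end{Def}

\begin{Prp} \label{prpcausal}
If the sources~$\w_1$ and~$\w_2$ are supported in sets~$O_1 \perp O_2$, then~$G(\w_1, \w_2)=0$.
\end{Prp}
\begin{proof}
Let~$\chi$ be determining, zero on~$O_1$ and positive on~$O_2$. Let~$\u$ be the restriction of~$\v_1^\wedge$ to~$N(\{\chi>0\})$, extended by zero. Then~$\u \in \Jb$ and~$\chi \Delta \u = -\chi \w_1 = 0$. Hence~$\chi \v_1^\wedge = \chi \u = 0$, and thus~$\la \w_2, \v_1^\wedge \ra = 0$. The other term in~\eqref{Gdef} vanishes in the same way.
\end{proof}

\subsection{A Criterion for the Existence of Green's Operators}
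We now determine when every jet in~$\Jb$ is a source. The criterion is an energy estimate as in~\cite[Proposition~3.5]{weyl}, now for all jets and with an arbitrary delay allowed. Local solutions are obtained from it by the usual duality argument. The estimate in the opposite time direction then takes over the role of shielding.

\begin{Thm} \label{thmgreen}
The following statements are equivalent.
\begin{itemize}
\item[\rm (i)] $\W = \Jb$.
\item[\rm (ii)] For every bounded set~$B$ there are a retarded set~$X^\wedge(B)$ and an advanced set~$X^\vee(B)$ such that, for every bounded set~$B'$ and a suitable~$C=C(B,B')$,
\beq \label{estimate}
\|\u\|_B \leq C\, \|\Delta \u\|_{X^\wedge(B)} \:, \quad \|\u\|_B \leq C\, \|\Delta \u\|_{X^\vee(B)} \qquad \text{for all } \u \in L^2(B') \:.
\eeq
\end{itemize}
In this case, the retarded and advanced solutions~$S^\wedge \w$ and~$S^\vee \w$ are unique. The operators~$S^\wedge$ and~$S^\vee$ are adjoint to each other, and they are continuous from~$L^2(B)$ to~$L^2(B')$ for all bounded~$B, B'$. The jets in~$S^\wedge L^2(B)$ are supported in a common retarded set, and similarly for~$S^\vee$. The sequence
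\[ 0 \longrightarrow \Jb \overset{\Delta}{\longrightarrow} \Jb \xrightarrow{\;S^\wedge - S^\vee\;} \Jlin \longrightarrow 0 \]
is exact, and~$G$ is non-degenerate on~$\E$.
\end{Thm}
\begin{proof}
Assume~(ii). Let~$\w \in L^2(B)$ and~$X := X^\wedge(B)$. For bounded~$B'$, the first estimate shows that~$(\Delta \u)|_X \mapsto -\la \w, \u \ra$, with~$\u \in L^2(B')$, is a well-defined bounded functional on a subspace of~$L^2(X)$. Representing it by a vector, we obtain
\[ \v_{B'} \in L^2(X) \qquad \text{with} \qquad \Delta \v_{B'} = -\w \quad \text{on } B' \:. \]
Given a bounded set~$Y$, put~$Y^* := N(X) \cap X^\vee(Y)$, which is again bounded. We claim that~$\v_{B'}|_Y$ is the same for all~$B' \supset Y^*$. Indeed, let~$\v$ be the difference of two such jets. Then~$\Delta \v$ is supported in~$N(X)$ and vanishes on~$Y^*$, so that it vanishes on~$X^\vee(Y)$. The restriction~$\u$ of~$\v$ to~$Y \cup N(X^\vee(Y))$ lies in~$\Jb$, and~$\Delta \u = \Delta \v = 0$ on~$X^\vee(Y)$. The second estimate gives~$\v = \u = 0$ on~$Y$, as claimed.

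Exhausting~$M$ by compact sets, we get a jet~$\v^\wedge$ which on every bounded set~$Y$ agrees with~$\v_{B'}$ for all~$B' \supset Y^*$. It lies in~$\J$ and is supported in~$X$. Taking~$B' \supset Y \cup N(Y)^*$ shows that~$\Delta \v^\wedge = -\w$ on~$Y$. Thus~$\v^\wedge$ is a retarded solution. An advanced solution is obtained in the same way, proving~(i).

Now assume~(i). Since~$\w_1 \in \Jb$ in~\eqref{adjoint} is arbitrary, retarded solutions are unique, and likewise advanced solutions. Moreover, \eqref{adjoint} says that~$S^\wedge$ and~$S^\vee$ are adjoint. Their continuity follows from the closed graph theorem.

To find a common support, choose an orthonormal basis~$(\mathfrak{e}_j)$ of~$L^2(B)$ and let~$X$ be the union of the sets~$\{S^\wedge \mathfrak{e}_j \neq 0\}$. By continuity, all jets in~$S^\wedge L^2(B)$ are supported in~$X$, and~$\sum_j 2^{-j} |S^\wedge \mathfrak{e}_j|$ is finite almost everywhere. Let~$\lambda_j$ be independent random variables, uniformly distributed in~$[0,1]$. For almost every~$x \in X$, the value at~$x$ of the jet
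\[ S^\wedge \sum\nolimits_j 2^{-j} \lambda_j\, \mathfrak{e}_j = \sum\nolimits_j 2^{-j} \lambda_j\, S^\wedge \mathfrak{e}_j \]
is non-zero with probability one. By Fubini's theorem, one of these jets is non-zero almost everywhere on~$X$. Since it lies in~$\J^\wedge$, the set~$X$ is retarded after removing a null set. For~$\u \in L^2(B')$ and~$\w := 1_B \u$ we now get
\[ \|\u\|_B^2 = \la \w, \u \ra = -\la S^\wedge \w, \Delta \u \ra \leq \|S^\wedge \w\|_{N(B')}\, \|\Delta \u\|_X \leq C\, \|\u\|_B\, \|\Delta \u\|_X \:. \]
Together with its time reverse, this is~(ii).

Exactness follows from uniqueness and Theorem~\ref{thmslice}. Finally, if~$G(\,.\,,\w)$ vanishes on~$\Jb$, then~$S^\wedge \w = S^\vee \w \in \Jb$, so that~$\w \in \Delta \Jb$.
\end{proof}

The surface layers of one foliation cannot separate two regions in both orders. Nevertheless, one foliation suffices for approximate microcausality. The proof is a commutator argument in the spirit of Combes and Thomas~\cite{ct}.

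\begin{Thm} {\bf (decay of commutators)} \label{thmdecay}
Assume that the conditions of Theorem~\ref{thmgreen} hold in the strip setting. Then for every time strip~$B$ and every~$k \in \N$ there is a constant~$C$ such that
\[ |G(\w_1, \w_2)| \leq C\, (1+d)^{-k}\, \|\w_1\|\, \|\w_2\| \]
for all~$d \in \N_0$ and all~$\w_i \in L^2(O_i)$ with~$O_1, O_2 \subset B$ and~$N^d(O_1) \cap O_2 = \varnothing$.
\end{Thm}
\begin{proof}
Choose~$s$ such that all jets in~$S^\wedge L^2(B)$ vanish on~$P_s$. Given~$t$, choose~$t' \geq t$ with~$X^\vee(P_t \setminus P_s) \subset P_{t'}$, and~$t''$ with~$N(P_{t'}) \subset P_{t''}$. Applying~\eqref{estimate} to the restriction of~$\u$ to~$P_{t''}$, we get
\beq \label{pastestimate}
\|\u\|_{P_t} \leq C\, \|\Delta \u\|_{P_{t'}} \qquad \text{for all~$\u \in \J$ vanishing on~$P_s$} \:.
\eeq
Set~$\v := S^\wedge \w_1$ and~$\delta(x) := \inf \{ j \geq 0 \:|\: x \in N^j(O_1) \}$. For integers~$j \geq 0$ and~$l \geq 1$ put~$\phi := \min \big( 1, (\delta-j-1)_+/l \big)$. Since~$\phi\, \w_1=0$,
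\[ \Delta(\phi \v)(x) = \int_M \big( \phi(y) - \phi(x) \big)\, K(x,y)\, \v(y)\: d\rho(y) \:. \]
For~$(x,y) \in \mathcal{R}$, the factor~$\phi(y)-\phi(x)$ has modulus at most~$1/l$, and it vanishes unless~$\delta(y)>j$. Hence~\eqref{pastestimate} for~$\u = \phi \v$ and~\eqref{schur} yield
\[ \|\v\|_{P_t \cap \{\delta > j+l\}} \leq \frac{C}{l}\: \|\v\|_{P_{t''} \cap \{\delta > j\}} \:, \]
where~$C$ depends only on~$s$ and~$t$. We start from~$P_t \supset B$ and iterate~$k$ times. By the continuity of~$S^\wedge$, we obtain~$\|\v\|_{B \cap \{\delta > kl\}} \leq C\, l^{-k}\, \|\w_1\|$. For~$d \geq k$, the choice~$l = \lfloor d/k \rfloor$ gives the required bound for~$\la \w_2, S^\wedge \w_1 \ra$. For~$d<k$, continuity suffices. The other term in~\eqref{Gdef} is symmetric.
\end{proof}

\subsection{Homogeneous Systems} \label{sechom}
We call the system {\em homogeneous} if~$M$ is identified with~$\R^n$ or~$\Z^n$, $\rho$ with the Haar measure and~$\J_x$ with~$\R^m$, in such a way that~$H$ is constant and~$K$ depends only on~$x-y$. Then~$\Delta \v = D * \v$, where~$D$ is an~$m \times m$-matrix of real measures with~$D(-x)^T = D(x)$, supported in a compact convex set~$R=-R \subset \R^n$. We take~$\mathcal{R}$ translation invariant. We let~$\Theta$ consist of the {\em inertial foliations}
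\[ \eta_t(x) = \zeta \big( t - \xi(x) \big) \:, \qquad \xi \in \Gamma \:, \]
where~$\Gamma$ is a set of non-zero linear forms, and~$\zeta$ is smooth and increases from~$\zeta(0)=0$ to~$\zeta(1)=1$.

The next theorem makes no assumption on~$D$. In particular, it allows for gauge freedom. We use the Titchmarsh--Lions theorem of supports~\cite[Theorem~4.3.3]{hormander}: for compactly supported distributions on~$\R^n$, the convex hull of the support of a convolution is the sum of the convex hulls of the supports of the factors. Functions on~$\Z^n$ are regarded as sums of Dirac measures.

\begin{Thm} {\bf (microcausality of homogeneous systems)} \label{thmhom}
Let~$\w_1$ and~$\w_2$ be sources of a homogeneous system in the compact setting, and put
\[ Z := \supp \w_2 - \supp \w_1 + (m-1)\, R \:. \]
If one form in~$\Gamma$ is positive on~$Z$ and another is negative on~$Z$, then~$G(\w_1, \w_2)=0$.
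\end{Thm} \noindent
If~$\Gamma$ is the open future cone of Minkowski space, the hypothesis says that the convex hull of~$Z$ consists of spacelike vectors, as one sees by separating it from the two closed light cones.
\begin{proof}
We may assume that~$D \neq 0$. By the theorem of supports, the compactly supported measures on~$M$ form an integral domain under convolution. The reflection~$x \mapsto -x$ is an involution for which~$D$ is Hermitian. Let~$q$ be the rank of~$D$ over the quotient field, and let~$I$ index~$q$ independent rows. The columns indexed by~$I$ are then independent as well. Hence the principal submatrix~$D_I$ is invertible, and~$D\, (D_I^{-1} \oplus 0)\, D = D$ because its Schur complement has rank zero. Let~$\mu := \det D_I$, and let~$Q$ be the adjugate of~$D_I$, extended by zero. Then~$\mu$ is a non-zero even measure, $Q$ is supported in~$(m-1) R$, and
\[ D * Q * D = \mu * D \:. \]

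Denoting translation by~$a \in M$ by an upper index, consider the continuous function~$f(a) := \la \w_1^a, \v_2^\wedge \ra$. Translations and convolutions with compactly supported measures preserve~$\J^\wedge$ and~$\J^\vee$. Therefore, by Lemma~\ref{lemmagreen}~(iii),
\[ (\mu * f)(a) = \la \w_1^a, \mu * \v_2^\wedge \ra = -\la (\v_1^\vee)^a, D * Q * D * \v_2^\wedge \ra = -\la \w_1^a, Q * \w_2 \ra \:. \]
Thus~$\mu * f$ is supported in~$Z$.

Let~$\xi \in \Gamma$ be positive on~$Z$, and suppose that~$f(0) \neq 0$. Since~$\v_2^\wedge$ is retarded, the function~$f_T := 1_{\{\xi \leq T\}} f$ has compact support. For~$T>0$, the supports of~$f_T$ and of the even measure~$\mu$ both meet the half space~$\{\xi \leq 0\}$. By the theorem of supports, so does the support of~$\mu * f_T$. But for large~$T$, the functions~$\mu * f_T$ and~$\mu * f$ agree near this half space, a contradiction. Hence~$\la \w_1, \v_2^\wedge \ra = f(0) = 0$. Exchanging the sources replaces~$Z$ by~$-Z$, so that the second form in~$\Gamma$ gives~$\la \w_2, \v_1^\wedge \ra=0$.
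\end{proof}

We next show that the theory is non-trivial as soon as the dispersion relation involves the frequency. Let~$\hat{D}(z,p) := \int e^{-i (z x^0 + p \vec{x})}\, dD(x)$ for~$z \in \C$ and~$p \in \R^{n-1}$.

\begin{Thm} \label{thmnontrivial}
Consider a homogeneous system on~$\R^n$ in the strip setting, with~$\xi(x)=x^0$. If~$\det \hat{D}(z,p)$ is not independent of~$z$, then~$G \neq 0$.
\end{Thm} \noindent
For~$m=1$ the hypothesis holds whenever~$K \neq 0$, by the Riemann--Lebesgue lemma.
\begin{proof}
The function~$\det \hat{D}(\cdot,p)$ is entire of exponential type, and it is real and bounded on~$\R$. If it has no zeros, it is of the form~$C e^{az}$ and hence constant. So for some~$p_0$ it has a zero without vanishing identically. Choose a circle~$\gamma$ around the origin and a closed ball~$U$ around~$p_0$ such that, for all~$p \in U$, there are zeros inside~$\gamma$ but none on~$\gamma$. For~$j \in \N_0$ and~$g \in L^2(U, \C^m)$, we define a complex-valued solution~$\v_{j,g}$ by its spatial Fourier transform
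\[ \tilde{\v}_{j,g}(t,p) := \oint_\gamma e^{izt}\, z^j\, \hat{D}(z,p)^{-1} g(p)\: dz \:. \]
Its real and imaginary parts lie in~$\Jlin$. Since~$\hat{D}^{-1}$ has a pole inside~$\gamma$, one of these solutions is non-zero. We call it~$\v$ and set~$\w := \Delta(\chi \v)$ with~$\chi := 1_{\{x^0<0\}}$.

Suppose that~$G=0$. By Theorem~\ref{thmslice}~(i), $\w$ is then orthogonal to all~$\v_{j,g}$. Since~$\hat{D}(z,p)^* = \hat{D}(\bar{z},p)$, this means that
\[ \oint_\gamma z^j\, \hat{D}(z,p)^{-1}\, \hat{\w}(z,p)\: dz = 0 \qquad \text{for all~$j$ and almost all~$p \in U$} \:. \]
On the other hand, for large~$\im z$,
\[ \hat{D}(z,p)^{-1}\, \hat{\w}(z,p) = \int_{-\infty}^0 e^{-izt}\, \tilde{\v}(t,p)\: dt \:. \]
As~$\tilde{\v}(\cdot,p)$ is an exponential polynomial, the right side is a rational function which vanishes at infinity and has all its poles inside~$\gamma$. The above contour integrals give its Laurent coefficients at infinity, so it is zero. Hence~$\v=0$, a contradiction.
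\end{proof}

\section{The Algebra of Fields and Its States} \label{secalgebra}
\subsection{Definition and Main Properties}
\begin{Def}
The {\bf algebra of fields}~$\A(M)$ is the complex unital $*$-algebra generated by Hermitian elements~$\Phi(\w)$, depending linearly on~$\w \in \W$, with the relations
\[ \Phi(\Delta \u) = 0 \quad \text{for } \u \in \Jb \:, \qquad \big[ \Phi(\w_1), \Phi(\w_2) \big] = i\, G(\w_1, \w_2)\, \mathbb{I} \:. \]
For~$O \subset M$, the sources supported in~$O$ generate the unital subalgebra~$\A(O)$.
\end{Def}

\begin{Thm} {\bf (main theorem)} \label{thmmain}
Let~$\rho$ be a critical measure satisfying Assumption~\ref{assume}. Then the following statements hold in the compact setting, for every non-empty family of global foliations, as well as in the strip setting.
\begin{itemize}
\item[\rm (i)] {\bf Time slice property:} $\A(\Sigma_\chi) = \A(M)$ for every cutoff~$\chi$.
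\item[\rm (ii)] {\bf Microcausality:} $\A(O_1)$ and~$\A(O_2)$ commute whenever~$O_1 \perp O_2$.
\item[\rm (iii)] {\bf States:} Every cutoff gives a distinguished pure quasi-free state on~$\A(M)$.
\end{itemize}
The same is true if, as in~\cite{weyl}, the kernel of~$G$ is divided out.
\end{Thm} \noindent
Here a state is {\em quasi-free} if its odd $n$-point functions vanish and the even ones are given by Wick's formula. We call it {\em pure} if the Weyl operators act irreducibly on its GNS Hilbert space.
\begin{proof}
Part~(i) follows from Theorem~\ref{thmslice}~(i) and~(ii), and part~(ii) from Proposition~\ref{prpcausal}. Both pass to quotients. Part~(iii) is Proposition~\ref{prpstate} below, in which the fields in the kernel of~$G$ are represented by zero.
\end{proof}

\subsection{Construction of Pure Quasi-Free States}
In place of the surface layer inner product of~\cite{weyl}, we use the surface layer integral
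\[ (\u | \v) := \int_M \mu_\chi(x)\, \la \u, \v \ra_x\: d\rho(x) \:, \qquad \mu_\chi(x) := \int_M |\chi(x) - \chi(y)|\: \|K(x,y)\|\: d\rho(y) \:. \]
The weight~$\mu_\chi \leq c$ is supported in~$\Sigma_\chi$, so that this form is finite on~$\Jlin$. It is positive semi-definite, and the Schwarz inequality applied to~\eqref{sigma} gives
\beq \label{dominate}
\sigma^\chi(\u,\v)^2 \leq (\u|\u)\, (\v|\v) \:.
\eeq
Let~$\h$ be the real Hilbert space obtained from~$\Jlin$ by dividing out the null vectors and completing. By~\eqref{dominate}, we have~$\sigma^\chi(\u,\v) = (\u | \T \v)$ with a bounded operator~$\T = -\T^*$. We now apply the polar decomposition method of Manuceau and Verbeure~\cite{mv}, which was used for linearized fields in~\cite{fockbosonic, weyl}.

\begin{Prp} \label{prpstate}
There is a pure quasi-free state~$\omega$ on~$\A(M)$ with
\[ \omega \big( \Phi(\w_1)\, \Phi(\w_2) \big) = \frac{1}{2}\, \big( \v_1 \,\big|\, |\T|\, \v_2 \big) + \frac{i}{2}\, G(\w_1, \w_2) \:, \]
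where~$\v_1, \v_2$ are any associated solutions. If the conditions of Theorem~\ref{thmgreen} hold in the strip setting, then~$\T$ has a bounded inverse.
\end{Prp}
\begin{proof}
Write~$\T = U |\T|$. On~$\h_1 := (\ker \T)^\perp$, the operator~$U$ commutes with~$|\T|$ and satisfies~$U^*=-U$ and~$U^2=-1$. Thus~$\h_1$ is a complex Hilbert space, with complex structure~$-U$ and scalar product~$(.|.) + i\, (.|U.)$. Set
\[ \kappa \w := 2^{-1/2}\, |\T|^{1/2}\, \v \in \h_1 \:, \]
where~$\v$ is associated with~$\w$. If~$\w$ lies in the kernel of~$G$ (in particular if~$\w=0$), then~$\sigma^\chi(\,.\,,\v)=0$ by Theorem~\ref{thmslice}, and so~$\T \v=0$. Hence~$\kappa$ is well-defined and vanishes on the kernel of~$G$. The scalar product of~$\kappa \w_1$ and~$\kappa \w_2$ is the stated two-point function.

It follows that~$\Phi(\w) \mapsto a(\kappa \w) + a^*(\kappa \w)$ represents~$\A(M)$ on the symmetric Fock space over~$\h_1$, and that the vacuum gives the required quasi-free state. Every element of~$\Jlin$ is an associated solution, so~$\kappa$ has dense range. The Weyl operators on Fock space depend strongly continuously on their argument and act irreducibly~\cite[Proposition~5.2.4]{br}. Hence~$\omega$ is pure.

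For the last statement, let~$\v \in \Jlin$. Then~$\w := \mu_\chi \v$ is a source supported in the bounded set~$\Sigma_\chi$. By the continuity of the Green's operators, $\u := (S^\wedge - S^\vee) \w$ satisfies~$(\u|\u) \leq C\, \|\w\|^2 \leq C'\, (\v|\v)$. Moreover,
\[ (\v|\v) = \la \w, \v \ra = \sigma^\chi(\u,\v) = (\u | \T \v) \:. \]
Thus the skew-adjoint operator~$\T$ is bounded below, and therefore invertible.
\end{proof}

The construction of~$\omega$ works for every positive semi-definite form with respect to which~$\sigma^\chi$ is bounded. Applied to the surface layer inner product, it shows that the invertibility assumption in~\cite[Section~4.3]{weyl} can be dropped there as well.

\section{Analysis of the Hyperbolicity Conditions} \label{sechyp}
\subsection{Consequences of the Energy Identity}
In this section we adopt the setting of~\cite{weyl}, keeping Assumption~\ref{assume}. Thus~$\Jvary_0$ is a space of smooth, compactly supported, surface layer regular jets, and~$\eta$ is a global foliation. For~$\u$ and~$\v=(b,v)$ in~$\Jvary_0$ one defines
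\begin{align*}
(\u,\v)^t &:= \iint \eta_t(x)\, \big( 1-\eta_t(y) \big) \big( \nabla_{1,\u} \nabla_{1,\v} - \nabla_{2,\u} \nabla_{2,\v} \big) \L(x,y)\: d\rho(x)\, d\rho(y) \:, \\
\Delta_2[\v,\v](x) &:= \int_M \big( \nabla_{1,\v} + \nabla_{2,\v} \big)^2 \L(x,y)\: d\rho(y) - \s\, b(x)^2 \:.
\end{align*}
The {\em hyperbolicity conditions}~\cite[Definition~3.4]{weyl} demand that on every compact time interval there is~$C>0$ with
\beq \label{hyp}
\int_M \theta_t\, \Big( |\v|^2 + \big| \Delta_2[\v,\v] \big| \Big)\, d\rho \leq C\, (\v,\v)^t \qquad \text{for all } \v \in \Jvary_0 \:.
\eeq

By antisymmetry in~$x$ and~$y$, we have~$(\v,\v)^t = \int \eta_t\, q\, d\rho$ with
\[ q(x) := \int_M \big( \nabla_{1,\v}^2 - \nabla_{2,\v}^2 \big) \L(x,y)\: d\rho(y) = 2\, \la \v, \Delta \v \ra_x - \Delta_2[\v,\v](x) + \s\, b(x)^2 \:. \]
Differentiating in~$t$ gives the energy identity of~\cite{linhyp, weyl}. Combined with~\eqref{hyp}, it yields on compact time intervals
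\beq \label{energy}
\Big| \frac{d}{dt}\, (\v,\v)^t - 2 \int_M \theta_t\, \la \v, \Delta \v \ra_x\: d\rho \Big| \leq C\, (\v,\v)^t \:,
\eeq
with~$C$ independent of~$\v$. Moreover, $q$ has compact support and integral zero. Hence~$(\v,\v)^t=0$ for large~$|t|$.

\begin{Lemma} \label{lemmahyp}
Assume~\eqref{hyp}, and let~$\D$ be the space of jets in~$\Jvary_0$ which vanish outside a given time strip~$L_s^t$.
\begin{itemize}
\item[\rm (i)] For every bounded measurable field~$V$ of endomorphisms of the spaces~$\J_x$ there is~$C>0$ with
\[ \|\v\| \leq C\, \|(\Delta - V)\, \v\|_{\{\v \neq 0\}} \qquad \text{for all } \v \in \D \:. \]
\item[\rm (ii)] If~$\v \in \D$ and~$\Delta \v \in \Jvary_0$, then~$\Delta \v \in \D$.
\end{itemize}
\end{Lemma}
\begin{proof}
Let~$\v \in \D$ and~$E(\tau) := (\v,\v)^\tau$. For~$\tau \notin [s,t]$ we have~$\theta_\tau \v=0$, so that~\eqref{energy} becomes~$|E'| \leq CE$. Since~$E$ vanishes for large~$|\tau|$, Gr\"onwall's lemma gives
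\beq \label{Ezero}
E(\tau) = 0 \qquad \text{for~$\tau \leq s$ and for~$\tau \geq t$} \:.
\eeq
Put~$f := 1_{\{\v \neq 0\}} (\Delta - V) \v$. On~$[s,t]$, the inequalities~\eqref{energy} and~\eqref{hyp} give~$E' \leq CE + \int \theta_\tau |f|^2 d\rho$. On~$L_s^t$ we have~$\int_s^t \theta_\tau\, d\tau = 1$. Hence~$E \leq C \|f\|^2$ by Gr\"onwall's lemma, and integrating~\eqref{hyp} over~$[s,t]$ proves~(i).

For~(ii), set~$\u := \Delta \v$ and~$\v_\lambda := \u + \lambda \v$ with~$\lambda \in \R$. Let~$\tau \notin [s,t]$. By~\eqref{Ezero}, $\v$ is a null vector of the positive semi-definite form~$(.,.)^\tau$. Therefore~$(\v_\lambda, \v_\lambda)^\tau$ and its $\tau$-derivative do not depend on~$\lambda$. On the other hand, since~$\theta_\tau \v=0$,
\[ \int_M \theta_\tau\, \la \v_\lambda, \Delta \v_\lambda \ra_x\: d\rho = \int_M \theta_\tau\, \la \u, \Delta \u \ra_x\: d\rho + \lambda \int_M \theta_\tau\, |\u|^2\: d\rho \:. \]
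Thus~\eqref{energy} can hold for all~$\v_\lambda$ only if~$\theta_\tau \u=0$. Integrating over~$\tau<s$ and over~$\tau>t$ gives~$\eta_s \u = 0 = (1-\eta_t) \u$.
\end{proof}

\subsection{Triviality of the Jet Space}
\begin{Thm} \label{thmnogo}
Assume that a global foliation satisfies the hyperbolicity conditions~\eqref{hyp}. Then~$\Jvary_0 = \{0\}$ in each of the following cases:
\begin{itemize}
\item[\rm (i)] $\Delta \Jvary_0 \subset \Jvary_0$, and~$c$ is bounded in every time strip.
\item[\rm (ii)] $M$ is discrete.
\item[\rm (iii)] $K$ is locally square integrable, and~$\Jvary_0$ is closed under multiplication by smooth functions.
\end{itemize}
Moreover, whenever~$K$ is locally square integrable, the jets in~$\Jvary_0$ supported in a given compact set form a finite-dimensional space.
\end{Thm}
\begin{proof}
In case~(i), let~$\D$ be as in Lemma~\ref{lemmahyp}. By part~(ii) of the lemma and by~\eqref{schur}, $\Delta$ is a bounded symmetric operator from~$\D$ to itself. If~$\D \neq \{0\}$, it has an approximate eigenvalue, i.e.\ there are~$\lambda \in \R$ and unit vectors~$\v_j \in \D$ with~$(\Delta - \lambda) \v_j \to 0$. This contradicts part~(i) of the lemma for~$V=\lambda$. Since the time strip is arbitrary, $\Jvary_0 = \{0\}$.

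Next, suppose that~$\v \in \Jvary_0$ is non-zero at only finitely many points. Then we can choose a bounded~$V$ with~$V \v = \Delta \v$ at these points, and the lemma gives~$\v=0$. This settles case~(ii).

Finally, let~$K$ be locally square integrable and~$B$ compact. The lemma with~$V = 1_B H$ shows that the integral operator with kernel~$K$, which is compact on~$L^2(B)$, is bounded below on~$\Jvary_0 \cap L^2(B)$. So this space is finite-dimensional. In case~(iii), the multiples of a jet~$\v \in \Jvary_0$ by smooth functions therefore span a finite-dimensional space. Then~$\{\v \neq 0\}$ is finite, and~$\v=0$ as before.
\end{proof}

The time slice theorem~\cite[Theorem~3.32]{weyl} assumes hyperbolicity together with condition~(b), which reads~$\Delta \Jvary \subset \Jvary$. By compact range, this implies~$\Delta \Jvary_0 \subset \Jvary_0$.

\begin{Corollary} \label{cornogo}
Under the hypotheses of~\cite[Theorem~3.32]{weyl}, the algebra of fields of~\cite{weyl} is~$\C$ if~$c$ is bounded in the time strips of a hyperbolic foliation. If~$M$ is discrete, this holds without conditions~{\rm (a)--(c)} and without the bound on~$c$.
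\end{Corollary}
\begin{proof}
The Green's operators of~\cite{weyl} vanish on all jets orthogonal to~$\Jvary_0$ \cite[Lemma~3.27]{weyl}. As~$\Jvary_0=\{0\}$, they are zero. So is the space of classical fields, which is defined there by dividing out the kernel of the commutator form.
\end{proof}

The bound on~$c$ is automatic if the time strips are compact or if the system is homogeneous. We do not know whether it can be omitted. In any case, our construction contains the earlier one. Namely, assume the hypotheses of~\cite[Theorem~3.32]{weyl} and finite time range, which is used tacitly in its proof. That proof represents every classical field by a jet~$\w \in \Jvary_0$. By~\cite[Lemma~3.31]{weyl}, the Green's operators applied to~$\w$ solve~$\Delta \v = -\w$ pointwise. These solutions are spatially compact and vanish in the distant past or future, respectively. Hence~$\w$ is a source, the two commutator forms agree, and the algebra of~\cite{weyl} is a quotient of a subalgebra of~$\A(M)$.

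\section{Examples} \label{secexamples}
As in the lattice model of~\cite{jet}, we encode a scalar field in an angle. Let~$X = \R^n$ or~$\Z^n$ with~$n \geq 2$, let~$\F = X \times S^1$ and~$\rho = dx \times \delta_0$, and put
\[ \L \big( (x,\alpha), (y,\beta) \big) = h(x-y) + k(x,y)\, \sin \alpha\, \sin \beta \:. \]
Here~$h$ is smooth, even and compactly supported, $k \neq 0$ is smooth and symmetric, and~$|k(x,y)| \leq h(x-y)$. Then~$\L$ is smooth, non-negative and of compact range. With~$\s = \int h$ we have~$\ell \equiv 0$ on~$\F$, so that~$\rho$ is critical. If the kernels~$h(x-y)$ and~$k(x,y)$ are positive semi-definite, then so is~$\L$. In this case~$\rho$ is a {\em minimizer}, because the first term in~\eqref{minimizer} vanishes and the second is non-negative.

In the linearized field equations, the direction~$\partial_\alpha$ decouples from all others. We take~$\J_x = \R\, \partial_\alpha$, which gives~$H=0$ and~$K=k$. We work in the compact setting, with the inertial foliations of Minkowski space.

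\begin{Example} {\bf (the Klein--Gordon field)}
Let~$X=\R^n$, and let~$P$ be the Klein--Gordon operator, with Green's operators~$E^\wedge, E^\vee$ normalized by~$P E^\wedge = P E^\vee = -1$. Choose a real even function~$\varphi \in C^\infty_0(\R^n)$ whose Fourier transform does not vanish identically on the mass shell. Set
\[ k(x,y) = \big( P^j (\varphi * \varphi) \big)(x-y) \qquad \text{with } j \in \{1,2\} \:, \]
and~$h = \psi * \psi$ with a sufficiently large even test function~$\psi \geq 0$. For~$j=2$ both kernels are positive semi-definite, so that~$\rho$ is a minimizer.

For every~$f \in C^\infty_0(\R^n)$, the jet~$\w_f := \varphi * \varphi * f$ is a source, with solutions~$-(-E^\wedge)^j f$ and~$-(-E^\vee)^j f$. Thus
\[ G \big( \w_f, \w_{P^{j-1} g} \big) = \big\la \varphi * f, (E^\wedge - E^\vee)(\varphi * g) \big\ra \:, \]
and the algebra is non-commutative. For~$j=1$, the~$\Phi(\w_f)$ obey the commutation relations of the Klein--Gordon field smeared with~$\varphi * f$. Since~$m=1$, Theorem~\ref{thmhom} shows that the algebras of spacelike separated closed double cones commute, however small their distance. Thus microcausality holds in the strict sense, although~$\Delta$ is nonlocal. On the other hand, all sources are smooth. Hence there are no Green's operators on~$\Jb$, and the estimate~\eqref{estimate} fails.
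\end{Example}

\begin{Example} {\bf (sharpness of the time slice property; no invariant state)}
Let~$X=\Z^n$, and let~$p$ be the kernel of the lattice wave operator. Thus~$p(\pm e_0)=1$, $p(\pm e_i)=-1$ for~$i \geq 1$, $p(0)=2n-4$, and~$p=0$ elsewhere. Set~$k(x,y) = (p*p)(x-y)$, $h = |p| * |p|$ and~$\mathcal{R} = \{ |x-y|_1 \leq 2 \}$. Then~$\rho$ is a minimizer. Solving recursively in time, we obtain Green's operators~$E^\wedge, E^\vee$ for the convolution with~$p$, normalized as above, whose kernels are supported in the cones~$\pm x^0 \geq |\vec{x}|_1$. So every jet in~$\Jb$ is a source, with~$S^\wedge = -(E^\wedge)^2$ and~$S^\vee = -(E^\vee)^2$. In particular, \eqref{estimate} holds, whereas by Theorem~\ref{thmnogo} the hyperbolicity conditions fail for every non-zero jet space.

For~$\chi = 1_{\{x^0 \leq 0\}}$, the surface layer consists of the four slices~$-1 \leq x^0 \leq 2$. The equation~$p*p*\v=0$ is an explicit recursion of order four in time, so that any finitely supported data on~$\Sigma_\chi$ extend to a solution in~$\Jlin$. Given~$x \in \Sigma_\chi$, let~$\v$ have the data~$1_{\{x\}}$. Then~$\Phi(\Delta(\chi \v))$ commutes with~$\A(\Sigma_\chi \setminus \{x\})$, but not with~$\Phi(1_{\{x\}})$. Hence no point can be removed from~$\Sigma_\chi$ in Theorem~\ref{thmmain}~(i).

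Now suppose that~$\omega$ is a translation invariant state. By Bochner's theorem, its two-point function is the Fourier transform of a finite positive measure~$\nu$ on the torus. The field equation gives~$\hat{p}^2\, \nu=0$. Regarding~$p$ as a source, we get~$\omega(\Phi(p)^2) = \int \hat{p}^2\, d\nu = 0$. The Schwarz inequality then implies that~$G(\w,p)=0$ for all~$\w$. This is impossible, because
\[ G(\w, p) = \big\la \w, (E^\wedge - E^\vee)\, 1_{\{0\}} \big\ra \:. \]
So no state is invariant under the symmetries of~$(\L, \rho)$. A choice such as that of the cutoff in Theorem~\ref{thmmain}~(iii) is therefore unavoidable.
\end{Example}

\begin{Example} {\bf (no finite propagation speed in general)}
Let~$X=\Z^2$ and
\[ k \big( (t,x), (t',x') \big) = a(t-t')\, B(x,x') \qquad \text{with} \qquad a = (-1,2,-1) \:, \]
where a triple lists the values at~$-1,0,1$. Let~$B$ be block diagonal, with finite blocks of unbounded length, each of them tridiagonal with entries~$(-1,3,-1)$. With~$h = (1,2,1) \otimes (1,3,1)$, the measure~$\rho$ is a minimizer. The inverse of~$B$ is bounded on~$\ell^2(\Z)$, and the Neumann series shows that its entries are positive within each block. The Green's operators exist in both settings, with kernels~$(t-t')_+\, B^{-1}(x,x')$ and~$(t'-t)_+\, B^{-1}(x,x')$. Therefore
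\[ G \big( 1_{\{(1,x)\}}, 1_{\{(0,x')\}} \big) = B^{-1}(x,x') \neq 0 \]
whenever~$x$ and~$x'$ lie in the same block. Thus fields one time step apart fail to commute at arbitrarily large spatial distances, although only neighboring points interact. Consequently, the uniqueness property cannot be dropped from Definition~\ref{defperp}, homogeneity cannot be dropped from Theorem~\ref{thmhom}, and decay cannot be replaced by vanishing in Theorem~\ref{thmdecay}.
\end{Example}

\end{document}
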